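\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example Part}

\def \A {\mathcal{A}}
\def \B {\mathcal{B}}
\def \E {\mathcal{E}}
\def \S {\mathcal{S}}
\def \T {\mathcal{T}}
\def \F {\mathbb{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title{The Capacity Region of Distributed Multi-User\\ Secret Sharing by One Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the capacity theorem of Khalesi, Mirmohseni, and Maddah-Ali for distributed multi-user secret sharing. In that problem, a master node writes to $N$ storage nodes, and each of $K$ users reads a prescribed subset of them. Every user must obtain its own message, while learning nothing about the message of any other single user. Earlier proofs of achievability go through Hall's marriage theorem, the nonvanishing of determinants over a large enough field, and memory sharing. We replace all three by one union bound. Each user is assigned a random linear decoder on its storage nodes, and the master node stores a random vector that decodes to the messages. Each inequality of the capacity region then accounts for exactly one term of the union bound. The argument works over every finite field, treats noninteger rates directly, and gives zero error with exact privacy.
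\end{abstract}

\section{Introduction}

When many clients share a storage service, the same servers must deliver each client's data and hide it from the other clients. Secret sharing \cite{shamir,blakley} solves this problem for one secret, but running a separate scheme for every client wastes storage. Soleymani and Mahdavifar \cite{SM} showed that one stored symbol can serve as a share of several secrets at once, and thereby initiated the study of distributed multi-user secret sharing (DMUSS).

A DMUSS system has a trusted master node, $N$ storage nodes of equal size, and $K$ users. Each user can read a fixed set of storage nodes, called its access set. The master node knows one independent message per user. It must fill the storage nodes so that (i) every user can decode its own message, and (ii) what a user reads is independent of each of the other messages, taken one at a time.

As an illustration, let three users have the access sets $\{1,2\}$, $\{2,3\}$, and $\{1,3\}$, and let the messages $W_1,W_2,W_3$ be uniform on $\mathbf{GF}(3)$. Suppose that we first fix how the users will decode the stored symbols $Y_1,Y_2,Y_3$:
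\[
W_1=Y_1+Y_2,\qquad W_2=Y_2+Y_3,\qquad W_3=Y_1+Y_3.
\]
These equations are linearly independent, so the master node can solve them, and the solution is uniform on $\mathbf{GF}(3)^3$. Each sum contains a symbol that a given other user cannot read, and that symbol acts as a one-time pad. The general difficulty is to find decoders with both of these properties.

Khalesi, Mirmohseni, and Maddah-Ali \cite{KMM} determined the capacity region for arbitrary access sets. Their scheme couples one polynomial per user through a system of linear equations. To show that the system is solvable, they enlarge the rates, pass to null spaces of Vandermonde matrices, permute the evaluation points according to Hall's marriage theorem, and prove a lemma on determinants. Chigullapally \emph{et al.} \cite{CALK} extended the theorem to users who request several messages.

The simplest earlier approach that we know, and the closest to ours, is that of Wu, Liu, and Kang \cite{WLK}. They develop it for a stronger privacy condition and discuss the present one in \cite[Sec.~VI]{WLK}. As in the illustration, they make the shares independent and design the decoders, which turns the problem into rank conditions. To meet these conditions, they fill the decoding matrices with indeterminates and apply Hall's theorem to a family of cloned sets. This gives a nonzero term in each of several determinants. A lemma on nonvanishing polynomials then supplies values for the indeterminates in a large enough field, and time sharing is invoked for noninteger rates.

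In this paper, we keep the reduction to rank conditions from \cite{WLK} and replace everything that follows it. We draw the decoders at random and count the possible linear dependencies among their rows. A dependency that involves exactly the users in a set $\S$ must cancel on every storage node that these users read, and the cutset bound for $\S$ says that there are too few candidates for this to be likely. The same count, for one user and the nodes hidden from another, gives privacy. In comparison with the earlier proofs, this argument (i) uses no matching theorem, (ii) uses no polynomials or determinants, and hence no condition on the field, and (iii) needs no memory sharing. The only outside facts used in the paper are elementary linear algebra and basic entropy inequalities, including Fano's.

The techniques themselves are classical. Storing a random solution of a linear system is the coset coding of Ozarow and Wyner \cite{OW}. Sorting bad events by the set of users involved is familiar from random binning for Slepian--Wolf coding \cite{cover}, in particular from its linear version \cite{csiszar}, and counting null vectors is a standard way to study random matrices over finite fields (see, e.g., \cite{DPWZ}). The link between Hall's condition and the rank of a matrix with prescribed zeros is treated by Edmonds \cite{edmonds}. Our contribution is the observation that this one count proves the achievability of the whole DMUSS capacity region.

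\noindent{\bf Notations:}
We write $[n]=\{1,\ldots,n\}$ and $\F=\mathbf{GF}(q)$, where $q$ is any prime power. Entropies are taken to the base $q$. For an index set $\B$, $Y_{\B}$ is the tuple $(Y_n)_{n\in\B}$, and similarly for $W_{\S}$. A matrix has full row rank if its rows are linearly independent; this includes a matrix with no rows.

\section{System Model}

We use the model of \cite{KMM}. Storage node $n\in[N]$ holds a column vector $Y_n\in\F^M$. (In \cite{KMM}, it is written as an element of $\mathbf{GF}(q^M)$.) User $k\in[K]$ has the access set $\A_k\subseteq[N]$, and for $\S\subseteq[K]$ we put
\[
\A(\S)\triangleq\bigcup_{k\in\S}\A_k .
\]
The messages $W_1,\ldots,W_K$ are independent, and $W_k$ is uniform on $\F^{r_k}$.

\begin{Definition}
The rate of User $k$ is $R_k\triangleq r_k/M$.
\end{Definition}

\textbf{Placement and retrieval phases}:
First, the master node computes $Y_1,\ldots,Y_N$ from the messages. As in the scheme of \cite{KMM}, it may use private randomness. Later, User $k$ computes an estimate $\hat W_k$ from $Y_{\A_k}$.

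\textbf{Correctness and privacy conditions}:
We require
\begin{align}
P_{e,k}\triangleq\mathbb{P}(\hat W_k\neq W_k)&\to0\quad\text{as }M\to\infty, &&k\in[K],\label{eq:correct}\\
H(W_k\mid Y_{\A_j})&=H(W_k), &&j,k\in[K],\ j\neq k.\label{eq:private}
\end{align}

\begin{Definition}
A tuple $(R_1,\ldots,R_K)$ is achievable if some sequence of schemes with these rates and with $M\to\infty$ satisfies \eqref{eq:correct} and \eqref{eq:private}. The closure of the achievable tuples is the capacity region.
\end{Definition}

\section{Main Results: The Capacity Region}

The result that we reprove is the following.

\begin{theorem}[{\cite[Theorem 1]{KMM}}]\label{thm:main}
For arbitrary access sets, the capacity region consists of the nonnegative tuples $(R_1,\ldots,R_K)$ such that
\begin{align}
R_k&\leq|\A_k\setminus\A_j|, &&j,k\in[K],\ j\neq k,\label{eq:pair}\\
\sum_{k\in\S}R_k&\leq|\A(\S)|, &&\emptyset\neq\S\subseteq[K].\label{eq:cut}
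\end{align}
\end{theorem}

Section~\ref{sec:ach} proves achievability, and Section~\ref{sec:conv} proves the converse.

\begin{remark}
We add three comments on the statement.
\begin{enumerate}
\item The theorem is phrased in \cite{KMM} with a convex hull. The set above is already closed and convex, so the two statements agree.
\item Our schemes have zero error, and their privacy is exact at finite $M$. Rational tuples on the boundary are achieved as well, without passing to the closure (Remark~\ref{rem:boundary}).
\item We do not optimize the storage size $M$, which plays no role in the theorem. For integer rates, Remark~\ref{rem:boundary} uses $M=K+1$. The algebraic constructions can use less: \cite{KMM} asks for a node alphabet larger than $\max_k|\A_k|$, and \cite{WLK} for one larger than $K$.
\end{enumerate}
\end{remark}

\section{The Achievability Proof}\label{sec:ach}

Fix $\epsilon\in(0,1)$ and a nonnegative rational tuple $(R_1,\ldots,R_K)$ that satisfies \eqref{eq:pair} and \eqref{eq:cut} with the right-hand sides multiplied by $1-\epsilon$. Every point of the region is a limit of such tuples: multiply it by $1-\epsilon$, round its coordinates slightly down to nonnegative rationals, and let $\epsilon\to0$. It therefore suffices to achieve the fixed tuple. We let $M$ run through the multiples of a common denominator of the rates, and set $r_k=MR_k$.

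\subsection{The Achievable Algorithm}

\subsubsection{Initialization}
The master node publishes matrices $\bD_{k,n}\in\F^{r_k\times M}$ for $k\in[K]$ and $n\in[N]$, where $\bD_{k,n}=\mathbf{0}$ if $n\notin\A_k$. They are chosen to have two properties:
\begin{enumerate}
\item[(P1)] The block matrix $\bD\triangleq[\bD_{k,n}]_{k\in[K],\,n\in[N]}$ has full row rank.
\item[(P2)] For all $j\neq k$, the block row $[\bD_{k,n}]_{n\in\A_k\setminus\A_j}$ has full row rank.
\end{enumerate}
Subsection~\ref{sec:feas} shows that such matrices exist.

\subsubsection{Placement Phase}
Let $\mathbf{w}$ be the column obtained by stacking $W_1,\ldots,W_K$. The master node picks $\mathbf{y}\in\F^{NM}$ uniformly at random among the solutions of
\begin{equation}\label{eq:enc}
\bD\mathbf{y}=\mathbf{w},
\end{equation}
and stores its $N$ consecutive blocks as $Y_1,\ldots,Y_N$.

\subsubsection{Retrieval Phase}
User $k$ outputs
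\begin{equation}\label{eq:dec}
\hat W_k=\sum_{n\in\A_k}\bD_{k,n}Y_n .
\end{equation}

\begin{example}\emph{The decoders.}
The following illustration is not needed for the proof. Take the system used as the running example in \cite{KMM}, with $q=11$, $M=1$, rates $(1,2,2,3)$, and
\[
\A_1=\{1,6,7,8\},\quad \A_2=\{1,3,4,7\},\quad \A_3=\{1,2,3,8\},\quad \A_4=\{2,4,5,6,7\}.
\]
One choice of \eqref{eq:dec}, found by hand, is
\begin{align*}
\hat W_1&=Y_6+Y_8, &\hat W_2&=(Y_3+Y_7,\ Y_1+Y_4),\\
\hat W_3&=(Y_1+Y_2,\ Y_3+Y_8), &\hat W_4&=(Y_5,\ Y_2+Y_7,\ Y_4+Y_6).
\end{align*}
\end{example}

\subsection{Feasibility}\label{sec:feas}

\begin{lemma}\label{lem:main}
For all sufficiently large $M$, there are matrices $\bD_{k,n}$ with properties (P1) and (P2).
\end{lemma}

\begin{IEEEproof}
Draw all entries of the matrices $\bD_{k,n}$ with $n\in\A_k$ independently and uniformly from $\F$.

Each inequality of Theorem~\ref{thm:main} has the form $\sum_{k\in\S}R_k\leq|\B|$, where $(\S,\B)$ is one of the $J\triangleq K(K-1)+2^K-1$ pairs
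\[
(\{k\},\ \A_k\setminus\A_j),\quad j\neq k,\qquad\text{and}\qquad(\S,\ \A(\S)),\quad \S\neq\emptyset .
\]
In both cases $\B\subseteq\A(\S)$. Call such a pair \emph{bad} if there are row vectors $\bl_k\in\F^{r_k}$, $k\in\S$, each of them nonzero, with
\begin{equation}\label{eq:bad}
\sum_{k\in\S}\bl_k\bD_{k,n}=\mathbf{0}\qquad\text{for all }n\in\B .
\end{equation}
If (P2) fails for $j,k$, then $(\{k\},\A_k\setminus\A_j)$ is bad. If (P1) fails, take a nonzero $(\bl_1,\ldots,\bl_K)$ in the left null space of $\bD$, and let $\S=\{k:\bl_k\neq\mathbf{0}\}$. Then $(\S,\A(\S))$ is bad. So it is enough to show that, with positive probability, no pair is bad.

Fix a pair $(\S,\B)$. If $\B=\emptyset$, then $r_k=0$ for $k\in\S$, so there is no nonzero $\bl_k$ and the pair is never bad. Otherwise, fix nonzero vectors $\bl_k$, $k\in\S$. Each $n\in\B$ lies in $\A_k$ for some $k\in\S$. The term $\bl_k\bD_{k,n}$ is then uniform on $\F^M$ and independent of the other terms, so the sum in \eqref{eq:bad} is uniform on $\F^M$. The sums for different $n$ involve different matrices and are independent. Hence \eqref{eq:bad} has probability $q^{-M|\B|}$. There are at most $q^{\sum_{k\in\S}r_k}$ choices of the vectors, and therefore
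\begin{equation}\label{eq:union}
\mathbb{P}\big((\S,\B)\text{ is bad}\big)\ \leq\ q^{M\left(\sum_{k\in\S}R_k-|\B|\right)}\ \leq\ q^{-\epsilon M|\B|}\ \leq\ q^{-\epsilon M}.
\end{equation}
The probability that some pair is bad is thus at most $Jq^{-\epsilon M}$, which is less than $1$ for $M>(\log_qJ)/\epsilon$.
\end{IEEEproof}

From now on, the matrices are fixed and known to every user.

\begin{example}\emph{Checking (P1) and (P2).}
Apart from $Y_5$, the decoded symbols are the sums along the edges of the cycle $1,4,6,8,3,7,2,1$. The cycle has odd length, so if all these sums vanish, then $Y_1=-Y_1$. It follows that $\bD\mathbf{y}=\mathbf{0}$ forces $\mathbf{y}=\mathbf{0}$, and the square matrix $\bD$ satisfies (P1). The sums of any one user involve disjoint sets of nodes, and none of these sets lies inside another user's access set. This gives (P2).
\end{example}

\subsection{Proof of Correctness}

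By (P1), the system \eqref{eq:enc} has a solution for every $\mathbf{w}$. Its $k$-th block row reads $\sum_{n\in\A_k}\bD_{k,n}Y_n=W_k$. Thus $\hat W_k=W_k$ always.

\subsection{Proof of Privacy}\label{sec:priv}

As $\mathbf{w}$ varies, the solution sets of \eqref{eq:enc} run through the cosets of the null space of $\bD$. These cosets have equal size and partition $\F^{NM}$. Since $\mathbf{w}$ is uniform, so is $\mathbf{y}$; that is, $Y_1,\ldots,Y_N$ are independent and uniform. For $j\neq k$, write
\begin{equation}\label{eq:pad}
W_k=\sum_{n\in\A_k\setminus\A_j}\bD_{k,n}Y_n\ +\sum_{n\in\A_k\cap\A_j}\bD_{k,n}Y_n .
\end{equation}
The first sum is independent of $Y_{\A_j}$. By (P2), it is the image of a uniform vector under a surjective linear map, so it is uniform on $\F^{r_k}$. The second sum is a function of $Y_{\A_j}$. Hence $W_k$ is uniform given $Y_{\A_j}$, which is \eqref{eq:private}. This completes the proof of achievability.

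\begin{remark}\label{rem:boundary}
Although Theorem~\ref{thm:main} does not require it, the slack $\epsilon$ can be removed. Let $(R_1,\ldots,R_K)$ be any rational tuple in the region, with common denominator $L$. Run the same algorithm over $\mathbf{GF}(Q)$, where $Q=q^m$, with $L$ symbols per node and $LR_k$ symbols in $W_k$, so that $M=mL$. Condition \eqref{eq:bad} is unchanged when all the $\bl_k$ are multiplied by the same nonzero scalar. Only one choice out of every $Q-1$ needs to be counted, and \eqref{eq:union} becomes
\[
\mathbb{P}\big((\S,\B)\text{ is bad}\big)\leq\frac{Q^{L\left(\sum_{k\in\S}R_k-|\B|\right)}}{Q-1}\leq\frac{1}{Q-1}.
\]
Since $J<2^{K+1}-1$, the tuple is achieved exactly for every $m\geq K+1$.
\end{remark}

\section{The Converse Proof}\label{sec:conv}

The converse is that of \cite{KMM}, with its two cases merged as in the set-difference bound of \cite[Lemma 1]{WLK}. We include it for completeness.

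Consider a sequence of schemes that achieves $(R_1,\ldots,R_K)$. Let $\S\subseteq[K]$ and $\E\subseteq[N]$ be such that $W_{\S}$ is independent of $Y_{\E}$ in each scheme, and put $\B=\A(\S)\setminus\E$. Then
\begin{align*}
M\sum_{k\in\S}R_k=H(W_{\S}\mid Y_{\E})
&\leq H(Y_{\B})+H(W_{\S}\mid Y_{\B},Y_{\E})\\
&\overset{(a)}{\leq} M|\B|+\sum_{k\in\S}H(W_k\mid Y_{\A_k})\\
&\overset{(b)}{\leq} M|\B|+\sum_{k\in\S}\left(1+P_{e,k}MR_k\right),
\end{align*}
where (a) uses $\A_k\subseteq\B\cup\E$ for $k\in\S$, and (b) is Fano's inequality. Dividing by $M$ and using \eqref{eq:correct}, we get
\begin{equation}\label{eq:conv}
\sum_{k\in\S}R_k\leq|\A(\S)\setminus\E| .
\end{equation}
The choice $\S=\{k\}$, $\E=\A_j$ is allowed by \eqref{eq:private} and gives \eqref{eq:pair}. The choice $\E=\emptyset$ gives \eqref{eq:cut}. These inequalities are preserved under limits, so Theorem~\ref{thm:main} is proved.

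\begin{remark}
The same proof covers other privacy conditions. Suppose that \eqref{eq:private} is replaced by the demand that $W_{\T}$ be independent of $Y_{\E}$ for every $(\T,\E)$ in a given list. Then the capacity region is described by \eqref{eq:cut} together with \eqref{eq:conv} for all listed $(\T,\E)$ and all nonempty $\S\subseteq\T$. Necessity was just shown. For sufficiency, use the pairs $(\S,\A(\S)\setminus\E)$ in Lemma~\ref{lem:main} in place of the pairs $(\{k\},\A_k\setminus\A_j)$. If none of them is bad, then $[\bD_{k,n}]_{k\in\T,\,n\notin\E}$ has full row rank, by the argument given for (P1). Subsection~\ref{sec:priv} then applies with $W_{\T}$ and $\E$ in place of $W_k$ and $\A_j$. The list $([K]\setminus\{j\},\A_j)$, $j\in[K]$, is the perfect privacy condition, whose capacity region is the main result of \cite{WLK}.
\end{remark}

\section{Conclusion}

We have reproved the capacity theorem for DMUSS with arbitrary access sets and message sizes. The inequalities that define the region are exactly those under which a union bound excludes harmful linear dependencies among random decoders. Matchings, determinants, large fields, and memory sharing are therefore not needed to characterize the region. The algebraic constructions of \cite{KMM,WLK} remain of interest when the storage nodes must be very small.

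\end{document}
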